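\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\PP}{\mathcal P}
\newcommand{\ax}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\tr}{tr}
\newcommand{\para}[1]{\par\vskip 1pc\noindent{\bf #1.}}

\begin{document}

\title[Tits alternative for pairs]
{A Tits alternative for pairs of birational automorphisms of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two birational automorphisms of a projective hyperk\"ahler manifold, acting trivially on the N\'eron-Severi group modulo an integer $m\ge 3$, either generate an almost abelian group or are free generators of a free group. For $m=2$ exactly one more group appears, up to a finite kernel, namely $\Z*\Z/2$. For $m=1$ the statement fails in every dimension.
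\end{abstract}

\maketitle

\section{Introduction - Background and statements}

The geometric results of this note are Theorems (1.1)-(1.3). The first two come from Theorem (2.6), which describes the two-generator subgroups of every principal congruence subgroup of level at least $2$ of a hyperbolic lattice.

\para{1} Let $M$ be a complex projective hyperk\"ahler manifold, that is, a simply-connected projective manifold whose holomorphic $2$-forms are the multiples of one symplectic form. Let $\rho$ be its Picard number. With the Beauville-Bogomolov-Fujiki form, $NS(M)$ is a lattice of signature $(1,\rho-1)$, and the natural homomorphism
$$r_{NS}:\Bir(M)\longrightarrow {\rm O}(NS(M))$$
has finite kernel (\cite{Og2}; see also \cite[Section 3]{Og1}). A group is {\it almost abelian of finite rank} if some subgroup of finite index maps onto some $\Z^k$ with finite kernel.

Oguiso \cite[Theorem 1.1]{Og1} proved that a subgroup of $\Bir(M)$ is almost abelian of finite rank unless it contains a non-commutative free group. His proof uses the theorem of Tits and does not locate the free group. We shall see that, after passing to one explicit subgroup of finite index, {\it every} pair is free unless it commutes on $NS(M)$.

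\para{2} For a subgroup $G$ of $\Bir(M)$, let $G[m]$ be the kernel of its action on $NS(M)/mNS(M)$.

\begin{theorem}\label{main}
Let $M$ be a projective hyperk\"ahler manifold, let $m\ge2$ and let $f_1,f_2\in\Bir(M)[m]$. Then one of the following holds:
\begin{enumerate}
\item $\langle f_1,f_2\rangle$ is almost abelian of finite rank;
\item $\langle f_1,f_2\rangle$ is free with basis $f_1,f_2$;
\item $m=2$ and $r_{NS}(\langle f_1,f_2\rangle)\simeq \Z*\Z/2$.
\end{enumerate}
For $m\ge3$, case {\rm (1)} occurs if and only if $f_1$ and $f_2$ commute on $NS(M)$.
\end{theorem}

The first part of the next statement contains Oguiso's theorem.

\begin{theorem}\label{groups}
Let $M$ be a projective hyperk\"ahler manifold.
\begin{enumerate}
\item Let $G$ be any subgroup of $\Bir(M)$. Then $[G:G[3]]<3^{\rho^2}$. Either $r_{NS}(G[3])$ is free abelian of rank at most $\max(1,\rho-2)$, or every generating set of $G[3]$ contains two elements generating a free group of rank $2$.
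\item Let $A,B$ be torsion-free abelian subgroups of $\Bir(M)[m]$, where $m\ge3$. Then $\langle A,B\rangle$ is either almost abelian of finite rank or the free product $A*B$.
\end{enumerate}
\end{theorem}

The range of $m$ is the best possible:

\begin{theorem}\label{sharp}
In each even dimension, there is a projective hyperk\"ahler manifold on which case {\rm (3)} of Theorem {\rm (\ref{main})} occurs. There is also one with two automorphisms generating a torsion-free group which is neither free nor almost abelian.
\end{theorem}

We mention three special cases. Two automorphisms of a projective K3 surface $S$ which are trivial on $H^2(S,\Z/3)$ either commute or generate a free group of rank $2$. Torsion-free subgroups of level $3$ in the Mordell-Weil groups of two different Jacobian fibrations generate their free product; this makes the free group in \cite[Theorem 1.2]{Og1} explicit. Finally, {\it any} two automorphisms of a very general Enriques surface generate a virtually abelian group, $\Z*\Z$ or $\Z*\Z/2$.

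\para{3} Let us compare this with earlier work. Kurnosov and Yasinsky \cite{KY} replaced ``almost abelian'' by ``virtually $\Z^k$'' in Oguiso's theorem, and Kikuta \cite{Ki} showed that $\Bir(M)$ is geometrically finite.

The results closest to ours are in group theory. By Baudisch \cite{Ba}, two elements of a right-angled Artin group commute or are free. Bergeron, Haglund and Wise \cite{BHW} embed a congruence subgroup of a standard arithmetic hyperbolic group into a right-angled group. Together these give the dichotomy for pairs in some subgroup of finite index, which depends on the lattice. For lattices of rank $4$ and $5$, Chu \cite{Ch} embeds the subgroup of level $2$ into a right-angled Coxeter group. In another direction, a group with few generators is free if all its non-trivial elements have sufficiently large displacement on a hyperbolic space (\cite{De}, \cite{Wh}, \cite{KW}, \cite{AD}). This applies when the level is large and there are no parabolic elements. At level $2$ one meets involutions, parabolic elements, and translation lengths as small as $\log(3+2\sqrt2)$.

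Our method is specific to two generators, and we leave open the following:

\begin{question}
Do any three elements of $r_{NS}(\Bir(M)[3])$ generate a free product of free abelian groups?
\end{question}

\para{4} The proof does not use the theorem of Tits. It starts from the integrality of $(g-g^{-1})/4$ and $(g+g^{-1}-2)/4$ for an isometry $g\equiv1 \pmod 2$. Parabolic elements are treated by table-tennis with isometric spheres, as in the classical study of two parabolic M\"obius transformations \cite{LU}. For loxodromic elements we use the minimal carrier graphs of White \cite{Wh} (see also \cite{TX}), with a finer estimate. This settles $m\ge3$. At level $2$ one translation length escapes the estimate, and most of our work goes into it.

\section{Lattice-theoretic preparations}

In {\bf 1} we describe the elements of congruence subgroups. We give two criteria for freeness in {\bf 2} and {\bf 3}, and prove Theorem (\ref{key}) in {\bf 4}.

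\para{1} Fix an integral lattice $L$ of signature $(1,r-1)$ and a positive cone $\PP\subset L_{\mathbf R}$. The group ${\rm O}^+(L)$ of isometries preserving $\PP$ acts properly on the hyperbolic space
$$\HH=\{x\in\PP \mid (x,x)=1\},\qquad \cosh d(x,x')=(x,x').$$
Its elements are elliptic (of finite order), parabolic or loxodromic. Let $\Gamma(m)$ be the kernel of its action on $L/mL$. {\it We always assume $m\ge2$.} An endomorphism of $L_{\mathbf R}$ is {\it integral} if it maps $L$ into $L$. All projections are orthogonal. If $(n,n)\le0$, we put $|n|=\sqrt{-(n,n)}$, and we call $n$ a {\it unit vector} if $|n|=1$.

For $g\in {\rm O}^+(L)$, put
$$X_g=\tfrac14(g-g^{-1}),\qquad Y_g=\tfrac14(g+g^{-1}-2).$$
Then $X_g$ is skew-adjoint, $Y_g$ is self-adjoint, and
$$g^{\pm1}=1+2Y_g\pm2X_g,\qquad X_g^2=Y_g^2+Y_g,\qquad (x,Y_gx)=\sinh^2\tfrac12 d(x,gx)$$
for $x\in\HH$. If $g$ is loxodromic, we denote its axis by $\ax_g$, the plane spanned by $\ax_g$ by $V_g$, the projection onto $V_g$ by $\Pi_g$, and the translation length by $\ell(g)$. We put
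$$y(g)=\sinh^2(\ell(g)/2)=\min_{x\in\HH}\,(x,Y_gx),\qquad \varphi=(1+\sqrt5)/2 .$$

\begin{lemma}\label{elements}
Let $1\ne g\in\Gamma(m)$. Then $4Y_g/m^2$ is integral, and so is $X_g$ if $m=2$. Moreover:
\begin{enumerate}
\item If $g$ is elliptic, then $m=2$ and $g^2=1$.
\item If $g$ is parabolic, there are a non-zero $u_g\in\partial\PP$, a unit vector $v_g\perp u_g$, and a projection $P_g$ onto a negative definite subspace orthogonal to both, such that
$$X_gz=(z,u_g)v_g-(z,v_g)u_g,\qquad X_g^2z=(z,u_g)u_g,\qquad Y_g=X_g^2-P_g .$$
We have $P_g=Y_g^2$, and $P_g=0$ if $m\ge3$.
\item If $g$ is loxodromic, then either $y(g)\ge\varphi$, or $m=2$ and $y(g)=1$. In the latter case $V_g$ is rational, $X_g^2=2\Pi_g$, $X_g=X_g\Pi_g$ and $Y_g=\Pi_g-P_g$, where $P_g$ is a projection onto a subspace of $V_g^\perp$.
\item If $g$ is loxodromic or unipotent, then $(Y_gz,Y_gz)\ge0$ for all $z\in\overline\PP$.
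\end{enumerate}
\end{lemma}

\begin{proof}
Integrality follows from $4Y_g=(g-1)^2g^{-1}$ and $X_g=(g-1)/2-Y_g$. Eigenvalues of $g$ on the unit circle give eigenvalues of $Y_g$ in $[-1,0]$. An algebraic integer with all conjugates in $[-1,0]$ is $0$ or $-1$. Apply this to $4Y_g/m^2$ when $g$ is not loxodromic: the eigenvalues of $g$ are $\pm1$, and $-1$ occurs only if $m=2$. This gives (1). It also gives (2), by the Jordan decomposition. Indeed, the semisimple part is $1-2P_g$, and the unipotent part is an Eichler transformation $1+2X_g+2X_g^2$ with $X_g$ as displayed.

Let $g$ be loxodromic and put $y=y(g)$. Then $Y_g=y$ on $V_g$, and the other eigenvalues lie in $[-1,0]$. Taking the norm of $4y/m^2$, we get $y\ge m^2/4$. So we may assume $m=2$. Each conjugate $y'\ne y$ lies in $(-1,0)$. If $y$ is quadratic, then $y^2=ay+b$ with positive integers $a=y+y'$ and $b=-yy'$, so $y\ge\varphi$. If $y$ has higher degree, then $|y'(y'+1)|\le1/4$ gives $y(y+1)\ge16$. Thus $y<\varphi$ only if $y=1$. In that case the other eigenvalues are $0$ or $-1$, and (3) follows.

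For (4), if $g$ is unipotent, then $Y_gz$ is isotropic. If $g$ is loxodromic, write $z=z_1+z_2\in V_g\oplus V_g^\perp$. Then $(Y_gz,Y_gz)\ge y^2(z_1,z_1)-|z_2|^2\ge(z,z)\ge0$.
\end{proof}

\begin{lemma}\label{elementary}
Suppose that $G\subset\Gamma(m)$ preserves a set of one or two points of $\partial\HH$, or that $G$ is virtually abelian. If $m\ge3$, then $G$ is free abelian of rank at most $\max(1,r-2)$, and it is cyclic or consists of unipotent elements with a common fixed point. If $m=2$, then $G$ has such a subgroup of finite index.
\end{lemma}

\begin{proof}
Intersecting with $\Gamma(4)$ when $m=2$, we may assume that $m\ge3$ and $G\ne1$. Suppose that $G$ preserves such a set. If $g\in G$ is loxodromic, the set consists of ends of $\ax_g$. The two ends are Galois conjugate eigenlines \cite[Proposition 2.5]{Og1}, so $G$ preserves $\ax_g$. Being torsion-free, $G$ is cyclic. Otherwise $G$ is unipotent, and it is a discrete group of translations of a horosphere $\mathbf R^{r-2}$.

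An abelian group preserves the fixed set in $\partial\HH$ of any of its non-trivial elements, so the above applies to it. A virtually abelian group preserves the fixed set of an abelian normal subgroup of finite index.
\end{proof}

\para{2} For $(n,n)<0$, consider the open half-space $H(n)=\{x\in\HH\mid (x,n)<0\}$.

\begin{lemma}\label{pp}
Let $A,B$ be infinite subgroups of ${\rm O}^+(L)$ and let $h\in {\rm O}^+(L)$.
\begin{enumerate}
\item If $(n,n')\ge|n||n'|$, and some $z\in\overline\PP$ has positive product with both $n$ and $n'$, then $H(n)\cap H(n')=\emptyset$.
\item If $hn_-=-n_+$ and the half-spaces $H(an_+)$, $H(an_-)$ $(a\in A)$ are pairwise disjoint, then $h$ has infinite order and $\langle A,h\rangle=A*\langle h\rangle$.
\item If $H(an)\cap H(n)=H(-bn)\cap H(-n)=\emptyset$ for all $a\in A\setminus\{1\}$ and $b\in B\setminus\{1\}$, then $\langle A,B\rangle=A*B$.
\end{enumerate}
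\end{lemma}

\begin{proof}
In (1) we may take unit vectors. Then $n+n'$ has non-negative square and positive product with $z$. So it lies in $\overline\PP$, and its product with any point of $\HH$ is positive. The rest is Klein's table-tennis lemma. In (2) it is applied to $U=H(n_+)\cup H(n_-)$ and $\bigcup_{a\ne1}aU$, and in (3) to $H(n)$ and $H(-n)$.
\end{proof}

For an isometry $h$ and a vector $z$, put $n_\pm=(Y_h\pm X_h)z=(h^{\pm1}z-z)/2$ and $\kappa=(z,Y_hz)$. Then
\begin{equation}\tag{A}\label{A}
hn_-=-n_+,\qquad (z,n_\pm)=-(n_\pm,n_\pm)=\kappa,\qquad (n_+,n_-)=\kappa+2(Y_hz,Y_hz).
\end{equation}

\begin{proposition}\label{parabolic}
Let $A\subset\Gamma(m)$ be a non-trivial group whose non-trivial elements are parabolic with a common fixed point. Let $h\in\Gamma(m)$ move this point. Assume that every element of $Ah$ is loxodromic or unipotent, which is automatic if $m\ge3$. Then $\langle A,h\rangle=A*\langle h\rangle$.
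\end{proposition}

\begin{proof}
Let $u\in\partial\PP$ represent the fixed point, and use \eqref{A} with $z=u$. Then $\kappa>0$, and $u$ has positive product with all $an_\pm$. Replacing $h$ by $ah$ replaces $n_+,n_-$ by $an_+,n_-$. Hence $(an_+,n_-)\ge\kappa$ by \eqref{A} and Lemma (\ref{elements})(4).

Let $a\ne1$. The half-spaces do not depend on the scale of $u$, so we may take $u=u_a$. Then $\kappa=\tr(X_a^2Y_h)$ is a positive multiple of $m^4/16$, so $\kappa\ge1$. Thus
$$(n_\pm,an_\pm)=-\kappa+2(n_\pm,Y_an_\pm)\ge-\kappa+2\kappa^2\ge\kappa .$$
Now apply Lemma (\ref{pp})(1), (2).
\end{proof}

\para{3} We regard a pair of isometries as a homomorphism $\pi:F\to\Gamma(m)$, where $F$ is free of rank $2$. By a {\it basis}, or a {\it primitive element}, we mean the image under $\pi$ of a basis of $F$, or of a member of a basis of $F$. Angles are measured in degrees.

\begin{proposition}\label{long}
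Assume that $\pi(F)$ is not virtually abelian, and that every primitive element $g$ is loxodromic with $y(g)\ge\varphi$. Then $\pi$ is injective.
\end{proposition}

\begin{proof}
A {\it frame} is a trivalent tree with a free cocompact action of $F$, together with a $\pi$-equivariant map to $\HH$ sending each edge to a geodesic segment, possibly a point. The quotient graph has three edges. For a suitable basis $(g,h)$ they are represented either by $[x,x']$, $[x,gx']$, $[x,hx']$ (a {\it theta}), or by $[x,gx]$, $[x,x']$, $[x',hx']$ (a {\it dumbbell}). The {\it length} of the frame is the sum of the three lengths.

{\it There is a shortest frame.} Consider frames of length at most $\lambda$. Then $g$ and $h$ move $x$ by at most $2\lambda$. For a non-zero $u\in L\cap\partial\PP$ we have
$$0\le(u,gu)\le2(x,u)(x,gu)\le2e^{2\lambda}(x,u)^2,$$
and likewise for $h$. By Lemma (\ref{elementary}), the integers $(u,gu)$ and $(u,hu)$ are not both zero. So $(x,u)$ is bounded below by a positive constant depending only on $\lambda$. By reduction theory \cite{Bo}, the points satisfying such a bound for all these $u$ form a compact set modulo ${\rm O}^+(L)$. After conjugating in ${\rm O}^+(L)$, the points $x,x'$ therefore lie in a compact set and $(g,h)$ lies in a finite set. So the infimum is attained.

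Fix a shortest frame. Embedded circles in the quotient graph represent primitive elements, so they have positive length. If an edge had length $0$, collapsing it would give a vertex with four tangent directions. Two of them, $w_1$ and $w_2$, make an angle less than $120^\circ$. Splitting these off along a new edge in the direction $w_1+w_2$ changes the length at the rate $1-|w_1+w_2|<0$. So all edges have positive length. By the first variation, the three directions at each vertex sum to zero, and all angles are $120^\circ$.

Denote the edges, and their lengths, by $a,b,c$. Here $a$ is a shortest edge of the theta or the bar of the dumbbell, and $b\le c$. Define acute angles $\alpha,\beta$ by $\tan\alpha=\sinh(a/2)$ and $\tan\beta=\sinh(b/2)$. Let $g$ be the primitive element given by the circle $a\cup b$ in the theta, or by the loop $b$ in the dumbbell.

{\it We claim that $\alpha+\beta\ge60^\circ$.} Take a lift of $a$, with midpoint $o$. On each of the four adjacent edges, mark the point at distance $b/2$ from this lift. We obtain an H-shaped tree with ends
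$$\zeta o+p_1\pm w,\qquad \zeta o-p_1\pm w',$$
where $p_1$ is tangent to $a$ at $o$, the vectors $w,w'$ are orthogonal to $o$ and $p_1$, and
$$\zeta=\frac{1+\frac12\sin\alpha\sin\beta}{\cos\alpha\cos\beta},\qquad
|p_1|=\frac{\sin\alpha+\frac12\sin\beta}{\cos\alpha\cos\beta},\qquad
|w|=|w'|=\frac{\sqrt3}2\tan\beta .$$
Put $p_2=(w+w')/2$ and $p_3=(w-w')/2$. The $p_i$ are mutually orthogonal, and the four ends are the points $\zeta o\pm p_1\pm p_2\pm p_3$ with an even number of minus signs.

Turn the middle edge about $o$ into the direction of $p_i$, and join each end to the nearer vertex. Doing this equivariantly and straightening the edges gives another frame. The four new legs have a length whose hyperbolic cosine is $\zeta\cosh(a/2)-|p_i|\sinh(a/2)$. Thus minimality gives $|p_2|,|p_3|\le|p_1|$. Two of the four ends are midpoints of lifts of $b$, and they differ by a conjugate of $g^{\pm1}$. As $\sinh^2\frac12d(z,z')=|z-z'|^2/4$, we get $y(g)\le2|p_1|^2$.

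Suppose that $\alpha+\beta<60^\circ$. Increasing $\beta$ to $60^\circ-\alpha$ in the formula for $|p_1|$, we find $\varphi\le y(g)<3/(2\cos^2\alpha)$. For $\alpha=15^\circ$ the right side is $6(2-\sqrt3)<\varphi$. So $\alpha>15^\circ$ and $\beta<45^\circ$. In a dumbbell the two midpoints are adjacent to the same vertex, so that
\begin{equation}\tag{B}\label{B}
\varphi\le y(g)\le|w|^2=\tfrac34\tan^2\beta ,
\end{equation}
a contradiction. In a theta we have $\alpha\le\beta$, so $15^\circ<\alpha<30^\circ$. Joining the midpoints of consecutive lifts of $a$ and $b$, we see that $\cosh(\ell(g)/2)\le\zeta$. Hence
$$\varphi\le\sqrt{1+y(g)}\le\zeta<\frac12+\frac3{4\cos\alpha\cos(60^\circ-\alpha)}<\frac12+\frac3{1+\sqrt3}<1.6 ,$$
again a contradiction. This proves the claim.

At a common vertex $x$, the perpendicular bisector of $a$ cuts off the half-space $H(n)$ not containing $x$, where $n=(\tan\alpha)x+(\sec\alpha)w_a$ and $w_a$ is the direction of $a$. If $n'$ is the analogous unit vector for $b$, the claim gives
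$$(n,n')=\tan\alpha\tan\beta+\tfrac12\sec\alpha\sec\beta\ge1 .$$
So the two half-spaces are disjoint. The same holds for any two adjacent edges of the tree, since $c\ge b$, and since $\beta>45^\circ$ in a dumbbell by \eqref{B}.

Now let $x_0,\dots,x_k$ be the images of the vertices of a reduced edge path, and let $H_i$ be the set of points nearer to $x_i$ than to $x_{i-1}$. We have shown that $H_{i+1}\subset H_i$. Since $x_k\in H_k$ and $x_0\notin H_1$, we get $x_k\ne x_0$. Thus $\pi$ is injective.
\end{proof}

\para{4} We come to the main result on lattices.

\begin{theorem}\label{key}
Let $L$ be a hyperbolic lattice of any rank.
\begin{enumerate}
\item If $m\ge3$, two elements of $\Gamma(m)$ commute or are free generators of a free group. More generally, two abelian subgroups of $\Gamma(m)$ commute or generate their free product.
\item Two elements of $\Gamma(2)$ generate a virtually abelian group, or are free generators of a free group, or generate a group isomorphic to $\Z*\Z/2$.
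\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) in Step 1. In Steps 2-7 we prove:
\begin{quote}
$(*)$ {\it If the image of $\pi:F\to\Gamma(2)$ is not virtually abelian and no primitive element has finite order, then $\pi$ is injective.}
\end{quote}
We deduce (2) in Step 8.

\para{Step 1} Let $m\ge3$. By Lemma (\ref{elementary}), a non-commuting pair generates a group which is not virtually abelian and has no fixed point in $\partial\HH$. If some primitive element is parabolic, Proposition (\ref{parabolic}) applies. Otherwise Proposition (\ref{long}) applies, by Lemma (\ref{elements}).

Let $A,B$ be abelian subgroups which do not commute. If one of them is cyclic, we conclude by the case of pairs or by Proposition (\ref{parabolic}). Otherwise both are unipotent, with different fixed points. For non-trivial $a\in A$ and $b\in B$, the number $(u_a,u_b)^2=\tr(Y_aY_b)$ is a positive multiple of $m^4/16$. Let $s=(u,u')\ge9/4$ be the least of the numbers $(u_a,u_b)$, and put $n=u'-u$. Then $|n|^2=2s$ and $(u,an)=s>0$. For $a\ne1$ we have
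$$(n,an)=-2s+2(u_a,u')^2\ge2s(s-1)\ge2s .$$
The same holds for $B$ and $-n$, and Lemma (\ref{pp})(3) gives (1).

\para{Step 2} {\it Until the end of Step 7, we assume that $\pi$ is a counterexample to $(*)$.} We first show that no primitive element is parabolic.

Let $(g,h)$ be a basis with $g$ parabolic. By Proposition (\ref{parabolic}), some $g^ih$ is parabolic, and we may assume that $h$ is. Let $u,v,P$ and $u',v',P'$ be the data of Lemma (\ref{elements})(2) for $g$ and $h$. The fixed points differ, so $s=(u,u')>0$. Adding multiples of $u$ to $v$ and of $u'$ to $v'$, we put $v,v'$ in the negative definite space $\langle u,u'\rangle^\perp$. Inverting $h$ if necessary, we have $c=-(v,v')\in[0,1]$. The numbers
$$s^2=\tr(X_g^2X_h^2),\qquad |Pu'|^2=-\tr(PX_h^2),\qquad s^2|Pv'|^2=\tr(X_hPX_hX_g^2)$$
are integers. So is $sc$, because $X_gX_hu=sc\,u$ and the line $\mathbf Ru$ is rational. Also
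$$|Pv'|^2=|P(v'-cv)|^2\le|v'-cv|^2=1-c^2 .$$

The unit vectors $n_\pm=u'\pm v'$ satisfy $hn_-=-n_+$ and $(u,g^in_\pm)=s$. Let $\eta\in\{0,1\}$ be the parity of $i$. From $g^i=1+2iX_g+2i^2X_g^2-2\eta P$ we get
\begin{align*}
(n_\pm,g^in_\pm)&\ge-1+2i^2s^2,\\
(n_+,g^in_-)&=1+2\bigl(i^2s^2-2isc+\eta|Pu'|^2-\eta|Pv'|^2\bigr).
\end{align*}
The first is at least $1$ for $i\ne0$. The last bracket is non-negative for even $i$, and it is at least $(is-c)^2-1+|Pu'|^2$ for odd $i$. By Lemma (\ref{pp})(2) it is negative for some $i$, necessarily $i=1$. This forces $Pu'=0$ and $s-c<1$. Hence $sc=1$ and $s^2<2+|Pv'|^2<3$. By symmetry, $P'u=0$.

If $s^2=1$, then $v=v'$, and $g$ and $h$ take the same value at $u+u'-v\in\HH$. So the primitive element $g^{-1}h$ has finite order, a contradiction.

If $s^2=2$, then $0<|Pv'|^2\le1/2$, and integrality gives equality. So $Pv'=v'-cv$, and symmetrically $P'v=v-cv'$. Then $P'Pv=0$, while $PP'v=-cPv'\ne0$. But $1-2P$ and $1-2P'$ are involutions in $\Gamma(2)$ fixing $u+u'\in\PP$. Their product has order at most $2$ by Lemma (\ref{elements})(1), so they commute. This is a contradiction.

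\para{Step 3} All primitive elements are now loxodromic. Call a basis $(g,h)$ {\it short} if $y(g)=1$. Short bases exist by Proposition (\ref{long}). We attach some numbers to each of them.

Put $\ell=\ell(g)$, so that $\cosh\ell=3$ and $\sinh\ell=2\sqrt2$. The ends of $\ax_g$ are conjugate lines defined over $\mathbf Q(\sqrt2)$. So $h$ takes no end of $\ax_g$ to an end of $\ax_g$, since otherwise $\pi(F)$ would preserve $\ax_g$.

Let $x\in\ax_g$ minimize $(x,Y_hx)$, and let $e=X_gx/\sqrt2$ be the unit tangent vector at $x$. Then $\Pi_gY_hx=y_0x$ and $\Pi_gY_he=y_1e$ for real numbers $y_0,y_1$, with $y_0\ge y(h)\ge1$. Put
$$j=j(g,h)=\tfrac12\tr(X_gX_h),\qquad T=1+\tr(\Pi_gY_h)=1+y_0+y_1,\qquad\delta=y_0-y_1 .$$
On $V_g$ the operator $\Pi_gX_h$ is skew-adjoint, so it equals $(j/2)X_g$. On the rational plane $V_g$, the integral operator $X_gX_h$ is therefore the scalar $j$, and $X_gY_h$ has determinant $-2y_0y_1$. As $2\Pi_g$ is also integral,
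$$j,\ 2T,\ 2y_0y_1\in\Z .$$

Apply \eqref{A} at $z=x$ to both $g$ and $h$. The two vectors for $g$ have length $1$, those for $h$ have length $\sqrt{y_0}$, and the mixed products are $y_0\pm j$. If $y_0-|j|\ge\sqrt{y_0}$, the four half-spaces are pairwise disjoint, and $\pi$ is injective by table-tennis. Hence
\begin{equation}\tag{C}\label{C}
y_0-\sqrt{y_0}<|j|,\qquad\text{and in particular } j\ne0 .
\end{equation}

For $x_s=(\cosh s)x+(\sinh s)e$, we compute
$$(x_s,hx_{s'})=T\cosh(s-s')-\sqrt2\,j\sinh(s-s')+\delta\cosh(s+s').$$
The four products $(x\pm e,h(x\pm e))$ are positive, which says that $\delta>0$ and $T>\sqrt2|j|$. Write
$$T=N\cosh t,\qquad \sqrt2\,j=N\sinh t,\qquad N=\sqrt{T^2-2j^2}.$$
The minimum of $(x_s,hx_{s'})$ is $C=N+\delta$, attained at $(s,s')=(t/2,-t/2)$. Put $f_\pm=x_{\pm t/2}$, so that $[f_+,hf_-]$ is the shortest segment from $\ax_g$ to $h\ax_g$. The mixed second derivative at the minimum is $\delta-N$. It is the product of two unit vectors orthogonal to $f_+$. So $|\delta-N|\le1$, and
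\begin{equation}\tag{D}\label{D}
2N\le C+1 .
\end{equation}

Inverting $h$ changes the signs of $j$ and $t$. Replacing $h$ by $g^ih$ keeps $N$, $C$ and $f_-$, and replaces $f_+,t$ by $g^if_+,t+i\ell$. Call a short basis {\it central} if $|t|<\ell$. The non-zero integers $j_i=j(g,g^ih)=N\sinh(t+i\ell)/\sqrt2$ satisfy $j_{i+1}+j_{i-1}=6j_i$. So exactly two of the bases $(g,g^ih)$ are central, namely those where $j_i$ changes sign, and all the others have $|j_i|\ge7$. If $(g,h)$ is central and $j>0$, the other central basis is $(g,g^{-1}h)$, and
\begin{equation}\tag{E}\label{E}
2T-3j=|j(g,g^{-1}h)|\ge1 .
\end{equation}

\para{Step 4} {\it Every short basis has $C\ge3$.}

Suppose that $C<3$. We may assume $0<t\le\ell/2$, that is, $T\ge2j>0$. By \eqref{D}, $T^2-2j^2<4$. Hence $j=1$, $T=2$ and $t=\ell/2$. Then $\delta^2=1-4y_0y_1$ is an odd integer and $\delta<3-\sqrt2$. So $\delta=1$ and $y_0=1$. Thus $y(h)=1$ and $x\in\ax_h$. The unit tangent vector $e'=X_hx/\sqrt2$ satisfies $\Pi_ge'=e/2$, so $\ax_h$ crosses $\ax_g$ at the angle $60^\circ$. The same argument applies to $k=g^{-1}h$, for which $|t|=\ell/2$ as well.

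The basis $(h,g)$ is short with $j=1$, hence central. For this basis $y_0=1$ and $y_1=1/4-|P_ge'|^2$, so $T\le9/4$. By \eqref{E} it has $T=2$, and then $C=1+\sqrt2<3$. So the argument applies once more, and $\ax_{h^{-1}g}=\ax_k$ crosses $\ax_h$ at the angle $60^\circ$.

Finally $(x,kx)=(gx,hx)=5\ne\cosh\ell$, so $x\notin\ax_k$. The three axes therefore bound a hyperbolic triangle with all angles at least $60^\circ$. This is absurd.

\para{Step 5} Put $\sigma=(C-1)/2\ge1$. Let $n_\pm$ be the unit vector in the direction of $h^{\pm1}f_\mp-f_\pm$, and let $z_\pm$ be the midpoint of $[f_\pm,h^{\pm1}f_\mp]$. Then $hn_-=-n_+$ and $hz_-=z_+$. There are unit vectors $w_\pm\in V_g^\perp$ such that
$$n_\pm=\sqrt\sigma\,f_\pm+\sqrt{\sigma+1}\,w_\pm,\qquad z_\pm=\sqrt{\sigma+1}\,f_\pm+\sqrt\sigma\,w_\pm .$$
All the vectors $g^in_\pm$ have positive product with $x$. If the feet $g^if_\pm$ of two of them are at least $\ell$ apart, their product is at least $3\sigma-(\sigma+1)\ge1$.

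Call a central basis {\it critical} if $(n_+,n_-)<1$. This property is unchanged by inverting $h$. By Lemma (\ref{pp})(2), {\it for every short basis $(g,h)$, at least one of the two central bases $(g,g^ih)$ is critical.}

{\it If $(g,h)$ is critical, then $y(h)=1$.} Indeed, put $\gamma=-(w_+,w_-)\le1$. Then
$$\sigma\cosh t-(\sigma+1)\gamma<1,\qquad 1+2y(h)\le(z_+,z_-)=(n_+,n_-)+\cosh t+\gamma .$$
If $y(h)\ge\varphi$, the second relation gives $\cosh t>\sqrt5$. The first then gives $\sigma<2/(\sqrt5-1)<2$, so $N<3$ by \eqref{D}. But $\sinh(\ell-|t|)<2\sqrt{10}-6<1/3$. So the other central basis has $|j|<1$, contrary to \eqref{C}.

\para{Step 6} Consider any basis with $y(g)=y(h)=1$ and $j>0$. Let $x_g\in\ax_g$ and $x_h\in\ax_h$ be the nearest points of the axes. Put $e_g=X_gx_g/\sqrt2$, $e_h=X_hx_h/\sqrt2$ and
$$E=(x_g,x_h),\qquad\ep=-(e_g,e_h),\qquad W=E^2+\ep^2,\qquad p=|P_hx_g|^2 .$$
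Then $\Pi_hx_g=Ex_h$ and $\Pi_he_g=\ep e_h$, and symmetrically. Hence
$$j=2E\ep,\qquad0<\ep\le1\le E,\qquad4W=\tr(X_g^2X_h^2)\in\Z .$$
For fixed $j$, the number $W$ increases with $E$. Note that $j,E,\ep,W$ are symmetric in $g$ and $h$, while $p,T,y_0$ need not be. We have $T=1+W+p-|P_he_g|^2$ and $|P_he_g|^2\le1-\ep^2$. Also $(z,Y_hz)\ge(z,\Pi_hz)\ge E^2$ for $z\in\ax_g$. Thus
\begin{equation}\tag{F}\label{F}
p\le E^2-1,\qquad W+\ep^2+p\le T\le W+1+p,\qquad E^2\le y_0\le E^2+p .
\end{equation}
By \eqref{C}, $E^2-E<j\le2E$. So $E<3$ and $j\le5$. In particular both $(g,h)$ and $(h,g)$ are central.

Consider the condition
\begin{equation}\tag{G}\label{G}
E\ge5/4\qquad\text{and}\qquad p\ge(E-1)(3-E).
\end{equation}
{\it It cannot hold for both $(g,h)$ and $(h,g)$.} To see this, put $n=x_g-x_h$, so that $|n|^2=2(E-1)$ and $\Pi_hn=(E-1)x_h$. The number $(n,Y_{h^i}n)$ equals $(E-1)^2+p$ if $|i|=1$, and is at least $8(E-1)^2$ if $|i|\ge2$. Under \eqref{G} it is at least $|n|^2$, so $(n,h^in)\ge|n|^2$ for $i\ne0$. Also $(x_h,h^in)>0$ for all $i$. The same would hold for $g$ and $-n$, and $\pi$ would be injective by Lemma (\ref{pp})(3).

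{\it We now show that every critical basis with $j>0$ satisfies \eqref{G}.} Put
$$\theta=\sqrt2\tanh(t/2)=(T-N)/j<1 .$$
This is a decreasing function of $T/j$. Since $(n_+,n_-)=1-2(n_+,Y_hn_+)$, the vector $\nu=hf_--f_+$ satisfies $(\nu,Y_h\nu)>0$. Using $Y_hh=4\Pi_h-Y_h+2X_h$, we find
\begin{align*}
(\nu,Y_h\nu)&=(f_++f_-,Y_h(f_++f_-))-8(f_+,\Pi_hf_-)-4(f_+,X_hf_-)\\
&=4y_0\cosh^2(t/2)-8\bigl((x,\Pi_hx)+W\sinh^2(t/2)\bigr)+2\sqrt2\,j\sinh t .
\end{align*}
Insert $(x,\Pi_hx)\ge E^2$ and divide by $4\cosh^2(t/2)$. We get $y_0>2E^2+\theta^2\ep^2-\theta j$. With \eqref{F}, this gives
\begin{gather}
y_0>E^2+(E-\theta\ep)^2,\qquad p>(E-\theta\ep)^2,\tag{H}\label{H}\\
\theta j-\theta^2\ep^2>\max(1,\,2W-T).\tag{I}\label{I}
\end{gather}
By \eqref{I}, $j\ge2$. If $E\ge2$, then $p>(E-1)^2\ge(E-1)(3-E)$. So assume $E<2$. Then $j$ is $2$ or $3$.

{\it The case $j=2$.} The axes are distinct, so $W>2$. Hence $W\ge9/4$ and $E>1.28$. By \eqref{E}, $T\ge7/2$, so $\theta\le(7-\sqrt{17})/4<0.72$. Thus $\theta\ep=\theta/E<2-\sqrt2$. Now \eqref{G} follows from \eqref{H} and the identity
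$$(E-2+\sqrt2)^2-(E-1)(3-E)=\bigl(\sqrt2(E-2)+1\bigr)^2 .$$

{\it The case $j=3$.} Here $E\ge3/2$, $W\ge13/4$ and $T\ge5$. If $W=13/4$, then $E=3/2$ and $p\ge T-W-1\ge3/4$, as required. Let $W\ge7/2$, so that $E>1.6$. If $T=5$, then $\theta=(5-\sqrt7)/3$, and \eqref{I} gives $2W+\theta^2\ep^2<7.36$. This forces $W=7/2$. But then $\ep^2>0.84$ and $\theta^2>0.6$, a contradiction. So $T\ge11/2$, $\theta\le2/3$ and $p>(E-1/E)^2$. This gives \eqref{G}, because $(E-1)(E+1)^2>4\ge E^2(3-E)$.

\para{Step 7} Choose a critical basis $(g,h)$ with $|j|$ minimal, and take $j>0$. By Step 6, the central basis $(h,g)$ does not satisfy \eqref{G}, and so it is not critical. By Step 5, $(h,h^{-1}g)$ is critical.

Let $T',p'$ be the numbers attached to $(h,g)$. By \eqref{E} and minimality, $2T'-3j\ge j$. So \eqref{F} and the failure of \eqref{G} give $2j-W-1\le p'<(E-1)(3-E)$, that is,
\begin{equation}\tag{J}\label{J}
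4E+\ep^2>2j+2 .
\end{equation}
For fixed $j$, the left side increases with $E$. We know that $2\le j\le5$, and we exclude each value.

{\it The case $j=2$.} By \eqref{J}, $E>4/3$, so $W\ge5/2$. By \eqref{I}, $\theta>1/2$, so $T$ is $7/2$ or $4$. Again by \eqref{I}, $2W<T+2\theta$. The right side is less than $5$ if $T=7/2$, and less than $5.2$ if $T=4$. Hence $T=4$, $W=5/2$, $\ep^2=1/2$ and $\theta=2-\sqrt2$. But then $\theta j-\theta^2\ep^2=1$, contrary to \eqref{I}.

{\it The case $j=3$.} For $W=4$, the left side of \eqref{J} is $4+\frac32\sqrt7<8$. So $W\ge17/4$ and $E^2>3.6$. Since $3\theta\le5-\sqrt7$, inequality \eqref{I} gives $T>6$. Thus $\theta<0.6$, and $y_0>2E^2-3\theta>5.4$ by \eqref{H}. This contradicts \eqref{C}.

{\it The cases $j=4$ and $j=5$.} By \eqref{J}, $E>9/4$ and $E>11/4$ respectively. By \eqref{H}, $y_0>E^2+(E-1)^2$, which exceeds $6.6$ and $10$ respectively. Both contradict \eqref{C}.

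This proves $(*)$.

\para{Step 8} It remains to treat a group $G=\langle g,h\rangle\subset\Gamma(2)$ which is not virtually abelian, where $g$ has finite order. Then $g$ is an involution. We claim that $G=\langle g\rangle*\langle h\rangle\simeq\Z/2*\Z$.

The subgroup $G_0=\langle h,ghg\rangle$ has index at most $2$, so it is not virtually abelian. It suffices to prove that the homomorphism $\pi_0:F\to G_0$ given by $(h,ghg)$ is injective. Indeed, $F$ is then a subgroup of index $2$ in $\Z/2*\Z$ on which the map to $G$ is injective, and $\Z/2*\Z$ has no non-trivial finite normal subgroup. In particular, the claim holds when $h\in\Gamma(4)$, by Step 1.

Suppose that $\pi_0$ is not injective. By $(*)$, it has a basis $(g_1,h_1)$ with $g_1$ an involution. The group $\Gamma(2)/\Gamma(4)$ is abelian of exponent $2$, so words of even length in $h$ and $ghg$ lie in the torsion-free group $\Gamma(4)$. Thus the class $(a,b)\in\Z^2$ of the word $g_1$ has $a+b$ odd. Replacing $h_1$ by $g_1h_1$ if necessary, we may assume $h_1\in\Gamma(4)$. By the case already proved, $G_0=\langle g_1\rangle*\langle h_1\rangle$. So the image of ${\rm Ker}\,\pi_0$ in $\Z^2$ is generated by $(2a,2b)$.

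Conjugation by $g$ exchanges $h$ and $ghg$, so this image is stable under the exchange of coordinates. Hence $(b,a)=\pm(a,b)$, and $a+b$ is even. This contradiction finishes the proof.
\end{proof}

\section{Proof of Theorems (1.1)-(1.3)}

We take $L=NS(M)$, with the positive cone containing the ample classes. Birational automorphisms preserve this cone. So $r_{NS}$ maps $\Bir(M)[m]$ to $\Gamma(m)$, with finite kernel. By Lemma (\ref{elementary}), a subgroup of $\Bir(M)[m]$ with virtually abelian image is almost abelian of finite rank.

\par\vskip 1pc\noindent
{\it Proof of Theorem (1.1).} Apply Theorem (\ref{key}) to $r_{NS}(f_1)$ and $r_{NS}(f_2)$. If these satisfy no relation, neither do $f_1$ and $f_2$. The other possibilities give (1) and (3). The last assertion follows from Theorem (\ref{key})(1). Q.E.D.

\par\vskip 1pc\noindent
{\it Proof of Theorem (1.2).} The group $G/G[3]$ embeds in ${\rm GL}(\rho,\Z/3)$. If $r_{NS}(G[3])$ is abelian, Lemma (\ref{elementary}) applies. If it is not, every generating set has two members which do not commute on $NS(M)$, and Theorem (\ref{main}) applies. This proves (1).

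In (2), $r_{NS}$ is injective on $A$ and on $B$. If the images commute, $\langle A,B\rangle$ is almost abelian of finite rank. Otherwise the composite $A*B\to\Bir(M)\to {\rm O}(L)$ is injective by Theorem (\ref{key})(1). Q.E.D.

\par\vskip 1pc\noindent
{\it Proof of Theorem (1.3).} Let $S\subset(\mathbf P^1)^3$ be a very general surface of degree $(2,2,2)$. It is a K3 surface, and $NS(S)$ is generated by the three fiber classes $h_1,h_2,h_3$. The covering involution $\iota_i$ of the projection forgetting the $i$-th factor fixes $h_j,h_k$ and sends $h_i$ to $-h_i+2h_j+2h_k$, where $\{i,j,k\}=\{1,2,3\}$. So the $\iota_i$ have level $2$. They act as the reflections in the sides of an ideal triangle, which generate $\Z/2*\Z/2*\Z/2$. Thus $\iota_1$ and $\iota_2\iota_3$ give case (3).

Next let $\omega$ be a primitive cube root of unity, and let $S$ be the Kummer surface of $(\mathbf C/\Z[\omega])^2$. The group ${\rm PSL}(2,\Z[\omega])$ acts faithfully on $S$. By Riley \cite{Ri}, the matrices
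$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-\omega&1\end{pmatrix}$$
generate a subgroup of finite index isomorphic to the group of the figure-eight knot. This group is torsion-free and contains both $\Z^2$ and $\Z*\Z$. So it is neither free nor almost abelian.

For $n\ge2$, the group ${\rm Aut}(S)$ acts faithfully on ${\rm Hilb}^n(S)$, and trivially on the second summand of $NS({\rm Hilb}^n(S))=NS(S)\oplus\Z$. So both examples pass to dimension $2n$. Q.E.D.

\par\vskip 1pc\noindent
{\it The special cases in the introduction.} Suppose that two automorphisms of a projective K3 surface $S$ are trivial on $H^2(S,\Z/3)$ and commute on $NS(S)$. Their commutator has finite order, so it is trivial on $H^2(S,\Z)$ by Minkowski's lemma. It is therefore the identity.

The Mordell-Weil groups of two different Jacobian fibrations fix non-proportional isotropic classes \cite[Section 3]{Og1}. Their elements of infinite order are thus parabolic with different fixed points, and do not commute on $NS(M)$. So we are in the free product case of Theorem (\ref{groups})(2).

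Finally, the automorphism group of a very general Enriques surface is the group $\Gamma(2)$ of the even unimodular lattice of signature $(1,9)$ \cite{BP}, and Theorem (\ref{key})(2) applies to it.

\end{document}
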